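\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{physics}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\zL}{\ket{0}_{\rm L}}
\newcommand{\pe}{p_{\rm Enc}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}[1]{\mathcal{E}_{#1}}

\begin{document}

\title{Correction-ready encoding and a 23-gate fault-tolerant error-correction cycle for the [[7,1,3]] Steane code on a 2D grid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a nearest-neighbor grid, a fault-tolerant encoder is useful only if error correction can follow it cheaply. Rodriguez-Blanco, Nguyen and Whaley achieved this for the [[7,1,3]] Steane code on eleven qubits, with 24 two-qubit gates for encoding and 48 for an error-correction cycle in which no error is seen. We reduce these counts to 15 and 23 on the same layout. To our knowledge, the lowest earlier count for such a cycle is 24, and it requires nonlocal gates. We also give a 24-gate encoder whose encoding pseudo-threshold provably exceeds 5\%, compared with the simulated 3.4\% of the earlier 24-gate encoder under the same noise. With three more gates, the encoding failure rate becomes $\frac{112}{75}p^2+O(p^3)$. This coefficient is optimal, for any size and connectivity, among CNOT encoders that post-select on $Z$-basis outcomes. All results are proved analytically.
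\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A logical qubit is prepared once and then corrected many times. Both steps use noisy gates, so both must prevent a single fault from growing into an uncorrectable error~\cite{AGP}. For small codes, much of the cost of this protection lies in two-qubit gates, and the cost usually rises when gates are confined to neighboring sites of a grid.

The [[7,1,3]] Steane code~\cite{Steane} is a standard benchmark for this overhead. Goto prepared its $\zL$ state fault-tolerantly with 11 CNOT gates~\cite{Goto}. The flag protocol of Chao and Reichardt uses 36 two-qubit gates in an error-correction (EC) cycle that detects nothing~\cite{CR}, and parallel checks reduce this number~\cite{Reichardt,LiouLai}. Po\'or, Rodatz and Kissinger extract the full syndrome with 28 gates~\cite{Rodatz,Poor}, and Jeon \emph{et al.} lower the depth at the same count~\cite{Jeon}. Building on Ref.~\cite{DR}, Bhatnagar \emph{et al.} reach 24 gates by measuring only three weight-6 stabilizers until an error is seen~\cite{Bhatnagar}. These circuits were designed without a connectivity constraint.

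On a square grid the counts are higher. Lao and Almudever used flag qubits as bridges~\cite{Lao}. The superdense circuit~\cite{GJ,Lacroix} spends two ancillas and ten gates on each of the three plaquettes. Zen \emph{et al.} found an 11-gate encoder for the grid~\cite{Zen}, without an accompanying EC cycle. Rodriguez-Blanco, Nguyen and Whaley~\cite{RNW} asked for \emph{correction-ready} encoders, whose output is already in place for EC. Their adaptations of the 11-gate circuit use 18 or 29 gates. Their \emph{Flag-Bridge} scheme, on an eleven-qubit \emph{citadel} layout, encodes with 24 gates and has a 48-gate cycle. Its simulated encoding pseudo-threshold is 3.4\%.

In this work we improve both stages on the citadel layout. Our main result is a fault-tolerant cycle with 23 nearest-neighbor gates, fewer than any cycle in Table~\ref{tab:compare}. It draws on two known ideas: detecting errors with three mixed stabilizers~\cite{DR,Bhatnagar}, and sharing parities between ancillas under one flag~\cite{Lao,Rodatz,Poor}. The new steps are to drive the $X$ and $Z$ parts of all three checks from a single ancilla network, and to expose the harmful faults that miss the flag by means of single-qubit phase gates. We also give three encoders for the same placement of the data, with rigorous bounds on their failure rates.

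Section~\ref{sec:background} fixes notation, Sec.~\ref{sec:circuits} presents the circuits, Sec.~\ref{sec:results} states their guarantees, and Sec.~\ref{sec:conclusion} discusses limitations. The proofs are in the appendices.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & Grid & Anc. & Gates\\
\hline\hline
\multicolumn{4}{|c|}{EC cycle, no error detected}\\
\hline
Chao--Reichardt~\cite{CR} & -- & 2 & 36\\
Po\'or \emph{et al.}, Jeon \emph{et al.}~\cite{Poor,Jeon} & -- & 4 & 28\\
Bhatnagar \emph{et al.}~\cite{Bhatnagar} & -- & 2 & 24\\
Flag-Bridge~\cite{RNW} & yes & 4 & 48\\
Steane EC~\cite{RNW} & yes & 8 & 36\\
Superdense~\cite{GJ} & yes & 6 & 30\\
This work & yes & 4 & \textbf{23}\\
\hline
\multicolumn{4}{|c|}{Correction-ready encoding}\\
\hline
Flag-Bridge~\cite{RNW} & yes & 4 & 24\\
GotoRL for Flag-Bridge EC~\cite{RNW} & yes & 5 & 29\\
GotoRL for Steane EC~\cite{RNW} & yes & 8 & 18\\
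This work ($\E{15}$) & yes & 4 & \textbf{15}\\
\hline
\end{tabular}
\caption{Ancilla and two-qubit gate counts. A dash marks a scheme designed for unrestricted connectivity.}
\label{tab:compare}
\end{table}

\section{Background}\label{sec:background}

\subsection{[[7,1,3]] Steane code}

We write vectors of $\mathbb F_2^3$ as integers $0,\dots,7$, with bitwise sum $\oplus$, and index the data qubits by the nonzero vectors. For $g\in\mathbb F_2^3$, let $[u]\in\{0,1\}$ denote the inner product $g\cdot u$. The stabilizer group is generated by
\begin{equation}
X(g)=\prod_{v=1}^7X_v^{[v]},\qquad Z(g)=\prod_{v=1}^7Z_v^{[v]}.
\end{equation}
Its nontrivial elements have weight 4 or 6. Three distinct qubits with $u\oplus v\oplus w=0$ support a logical $X$ and a logical $Z$.

The \emph{syndrome} of a Pauli error is the pair $(x,z)$. Here $x$ is the $\oplus$-sum of the positions carrying $X$ or $Y$, and $z$ is that of the positions carrying $Z$ or $Y$. Single-qubit errors have syndromes $(v,0)$, $(v,v)$ and $(0,v)$. We set $X_0=Z_0=I$.

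Errors and their weights are taken modulo phases and stabilizers. For the state $\zL\propto\sum_gX(g)\ket{0}^{\otimes7}$ we also work modulo logical $Z$. On this state, any $Z$-type error with syndrome $(0,z)$ equals $Z_z$.

\subsection{Fault-tolerant error correction}

We use the same condition as Ref.~\cite{RNW}, which follows Ref.~\cite{AGP}. An EC cycle is fault-tolerant (FT) if
\begin{enumerate}
\item[(i)] without faults, it removes any input error of weight at most one; and
\item[(ii)] with an error-free input and one fault, it leaves an error of weight at most one.
\end{enumerate}
A fault is an arbitrary Pauli operator on the qubits of one gate, preparation or idle step, or a flipped measurement outcome.

\subsection{Parity checks with shared ancillas}\label{sec:labels}

Consider four ancillas $A,B,C,D$, three prepared in $\ket{+}$ and one in $\ket{0}$. We allow CNOT gates $W\to W'$ between ancillas, the phase gate $S=\mathrm{diag}(1,i)$ or its inverse on an ancilla, and \emph{couplings} $W{:}P_v$. A coupling applies the Pauli operator $P$ to data qubit $v$, controlled by ancilla $W$. It equals one CNOT up to single-qubit Clifford gates.

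At every time, the state has the form
\begin{equation}\label{eq:state}
\frac1{\sqrt8}\sum_{g}\ket{[u_A],[u_B],[u_C],[u_D]}\otimes P(g)\ket{\psi},
\end{equation}
where $P(g)$ is a Pauli operator with a phase. We call $u_W\in\mathbb F_2^3$ the \emph{label} of $W$. The $\ket{+}$ ancillas start with labels $1,2,4$, and the $\ket{0}$ ancilla starts with label $0$. A CNOT adds the label of its control to that of its target. At label $u$, a coupling multiplies $P(g)$ on the left by $P_v^{[u]}$, and $S$ multiplies it by $i^{[u]}$.

An ancilla with final label $0$ is measured in the $Z$ basis. Its outcome $f$ is the \emph{flag}. The others are measured in the $X$ basis, with outcomes $m_W\in\{0,1\}$. By Eq.~\eqref{eq:state}, the data are left in a state proportional to
\begin{equation}\label{eq:out}
\sum_g(-1)^{g\cdot\sigma}P(g)\ket{\psi},\qquad \sigma=\bigoplus_Wm_Wu_W .
\end{equation}
In particular, if $P(g)\ket{\psi}=(-1)^{g\cdot s}\ket{\psi}$ for all $g$, then $\sigma=s$ and the data are unchanged.

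\section{FT encoding and correction on a 2D grid}\label{sec:circuits}

All circuits use the citadel layout of Ref.~\cite{RNW}, with the data placed as follows:
\begin{equation}\label{eq:layout}
\begin{matrix}
\cdot&4&1&\cdot\\
5&A&B&3\\
6&D&C&2\\
\cdot&7&\cdot&\cdot
\end{matrix}
\end{equation}
Every two-qubit gate joins horizontal or vertical neighbors, and no qubit moves. Pauli corrections are tracked in software.

\subsection{Parity-check encoding with one flag}\label{sec:E15}

The encoder $\E{15}$ applies the gates of Table~\ref{tab:E15} to data in $\ket{0}^{\otimes7}$. Each qubit $v$ is coupled once, at label $v$, so $P(g)=X(g)$. The final labels of $(A,B,C,D)$ are $(0,3,1,7)$. We accept if the flag $A$ reads $0$, and restart otherwise. By Eq.~\eqref{eq:out}, the fault-free output is $Z_\sigma\zL$, and we correct it by $Z_\sigma$.

The same circuit also provides an unflagged syndrome measurement. Omit gates 11 and 15, and measure all four ancillas in the $X$ basis. Their final labels are $(5,3,1,7)$, and on a code state with a Pauli error they give $\sigma=z$. Repeating this with $Z_v$ in place of $X_v$ gives $x$. We call this 26-gate circuit the \emph{second round}.

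\begin{table}[t]
\begin{tabular}{|r|l|c|l|l|}
\hline
\# & Gate & Labels & $X$ on control & $X$ on target\\
\hline\hline
1 & $A\to D$ & 4,4 & $\F X_4X_5$ & $\F X_6X_7$\\
2 & $A{:}X_4$ & 4 & $\F X_5$ & \\
3 & $C\to D$ & 2,6 & $\F X_2X_3$ & $\F X_6X_7$\\
4 & $C{:}X_2$ & 2 & $\F X_3$ & \\
5 & $B\to A$ & 1,5 & $\F X_1X_3X_7$ & $\F X_5$\\
6 & $B{:}X_1$ & 1 & $\F X_3X_7$ & \\
7 & $C\to B$ & 2,3 & $X_7$ & $\F X_3X_7$\\
8 & $A{:}X_5$ & 5 & $\F$ & \\
9 & $D{:}X_6$ & 6 & $\F X_7$ & \\
10 & $B{:}X_3$ & 3 & $\F X_7$ & \\
11 & $D\to A$ & 6,3 & $X_7$ & $\F$\\
12 & $B\to C$ & 3,1 & $\F$ & $X_7$\\
13 & $C\to D$ & 1,7 & $I$ & $X_7$\\
14 & $D{:}X_7$ & 7 & $I$ & \\
15 & $B\to A$ & 3,0 & $I$ & $\F$\\
\hline
\end{tabular}
\caption{The encoder $\E{15}$. The initial labels of $(A,B,C,D)$ are $(4,1,2,0)$. Labels are listed after each gate, control first. The last two columns give the final data error caused by an $X$ on an ancilla just after the gate. The symbol $\F$ means that the flag is flipped.}
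\label{tab:E15}
\end{table}

\subsection{Verification-based encoding}\label{sec:V}

Let $V$ be the circuit that prepares all four ancillas in $\ket{0}$, applies the 12 CNOT gates
\begin{equation}\label{eq:V}
\begin{gathered}
4\to A,\quad 1\to B,\quad 2\to C,\quad 6\to D,\\
A\to D,\ \ B\to A,\ \ C\to B,\ \ D\to C,\ \ A\to D,\\
5\to A,\quad 3\to B,\quad 7\to D
\end{gathered}
\end{equation}
in this order, and measures the ancillas in the $Z$ basis. The outcomes of $A,B,C,D$ are the values of
\begin{equation}\label{eq:checks}
Z_1Z_4Z_5,\quad Z_1Z_2Z_3,\quad Z_2Z_4Z_6,\quad Z_1Z_6Z_7 .
\end{equation}
These four operators generate all $Z$-type stabilizers of $\zL$, including logical $Z$. They therefore determine an $X$-type error up to the stabilizers $X(g)$.

The encoder $\E{24}$ runs $V$ twice on $\ket{+}^{\otimes7}$ and accepts if the two outcomes agree. It then applies an $X$-type correction that sets the four checks to $+1$. Every $X(g)$ fixes the input and commutes with the checks, so the fault-free output is $\zL$.

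The encoder $\E{27}$ runs $\E{15}$ and then $V$. It accepts if the flag and all four outcomes of $V$ are $0$.

\subsection{Error-correction cycle}\label{sec:cycle}

The \emph{first round} prepares $A$ in $\ket{0}$ and $B,C,D$ in $\ket{+}$. It applies the 23 gates of Table~\ref{tab:round}, together with six phase gates:
\begin{itemize}
\item $S$ on $B$ and $D$ before gate 1;
\item $S^\dagger$ on $B$ just after gate 9;
\item $S$ on $A$, $C$ and $D$ after gate 23.
\end{itemize}
The final labels are $(2,0,6,7)$. Thus $B$ is the flag, and
\begin{equation}
\sigma=2m_A\oplus6m_C\oplus7m_D .
\end{equation}

If all four outcomes are $0$, the cycle ends. Otherwise we run the second round to obtain $(x,z)$, and apply the recovery in the look-up table (LUT) of Table~\ref{tab:lut}. For a case that is not listed, we apply $X_xZ_z$.

\begin{table}[t]
\begin{tabular}{|r|c|l|c|l|l|}
\hline
\# & Layer & Gate & Labels & $X$ on control & $X$ on target\\
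\hline\hline
1 & 1 & $B{:}X_1$ & 1 & $X_1$ & \\
2 & 1 & $C{:}X_2$ & 2 & $X_2$ & \\
3 & 1 & $D{:}Z_7$ & 4 & $Z_7$ & \\
4 & 2 & $B\to A$ & 1,1 & $\F Z_1X_3$ & $\F Y_1X_3$\\
5 & 3 & $A{:}Y_4$ & 1 & $\F Y_1X_3Y_4$ & \\
6 & 3 & $C\to B$ & 2,3 & $\F Z_1X_2X_3$ & $\F Z_1X_3$\\
7 & 4 & $B{:}Z_1$ & 3 & $\F X_3$ & \\
8 & 4 & $D\to C$ & 4,6 & $\F Z_3X_4Y_5$ & $\F Z_1X_2X_3$\\
9 & 5 & $B{:}Y_3$ & 3 & $\F Z_3$ & \\
10 & 5 & $D\to A$ & 4,5 & $Z_5Z_6X_7$ & $\F Y_1X_3Y_4$\\
11 & 6 & $A{:}X_4$ & 5 & $\F Y_1X_3Z_4$ & \\
12 & 7 & $A\to D$ & 5,1 & $\F Z_3Y_5$ & $Z_5Z_6X_7$\\
13 & 8 & $D{:}X_6$ & 1 & $Z_5Y_6X_7$ & \\
14 & 8 & $A\to B$ & 5,6 & $Y_5$ & $\F Z_3$\\
15 & 9 & $C\to D$ & 6,7 & $\F Z_2$ & $Z_5Y_6X_7$\\
16 & 9 & $B{:}Z_3$ & 6 & $\F$ & \\
17 & 9 & $A{:}X_5$ & 5 & $Z_5$ & \\
18 & 10 & $D{:}X_7$ & 7 & $Z_5Y_6$ & \\
19 & 10 & $C\to B$ & 6,0 & $Z_2$ & $\F$\\
20 & 11 & $D{:}Y_6$ & 7 & $Z_5$ & \\
21 & 11 & $C{:}Z_2$ & 6 & $I$ & \\
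22 & 12 & $D\to A$ & 7,2 & $I$ & $Z_5$\\
23 & 13 & $A{:}Z_5$ & 2 & $I$ & \\
\hline
\end{tabular}
\caption{The two-qubit gates of the first round. The initial labels of $(A,B,C,D)$ are $(0,1,2,4)$. Conventions are as in Table~\ref{tab:E15}, with errors reduced by the stabilizers in Eq.~\eqref{eq:K}.}
\label{tab:round}
\end{table}

\begin{table}[t]
\begin{tabular}{|c|l|c|l||c|l|}
\hline
\multicolumn{4}{|c||}{$f=1$} & \multicolumn{2}{c|}{$f=0$}\\
\hline
$(x,z)$ & Recovery & $(x,z)$ & Recovery & $(x,z)$ & Recovery\\
\hline\hline
(0,0) & $I$ & (3,1) & $Z_1X_3$ & (0,3)* & $Z_5Z_6$\\
(0,2) & $Z_2$ & (6,1) & $Y_1X_3X_4$ & (6,5) & $Z_5X_6$\\
(3,0) & $X_3$ & (6,5) & $Y_1X_3Y_4$ & (6,3) & $Z_5Y_6$\\
(3,3) & $Y_3$ & (2,5) & $Y_1X_3Z_4$ & (1,3) & $Z_5Y_6X_7$\\
(0,3) & $Z_3$ & (1,1) & $Z_1X_2X_3$ & (1,4) & $Z_5Y_6Y_7$\\
(2,0) & $X_1X_3$ & (5,6) & $Z_3Y_5$ & (6,4) & $Z_5Y_6Z_7$\\
(2,1) & $Y_1X_3$ & (1,6) & $Z_3X_4Y_5$ & (7,5) & $Z_5X_7$\\
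 & & & & (1,5) & $Z_5X_6X_7$\\
 & & & & (7,3) & $Z_5Z_6X_7$\\
\hline
\end{tabular}
\caption{LUT for the EC cycle. The starred entry applies only when $m_C=0$ in the first round. All other cases use $X_xZ_z$.}
\label{tab:lut}
\end{table}

\section{Results}\label{sec:results}

Failure rates refer to the noise model of Ref.~\cite{RNW}. After each one- or two-qubit gate, a uniformly random nontrivial Pauli error acts on its qubits with probability $p$. Each $\ket{0}$ preparation and $Z$ measurement is flipped with probability $2p/3$. Hadamard gates provide the $X$ basis, and there is no idle noise.

\subsection{Isolated encoding}

An accepted run \emph{fails} if the $X$ part of its output error has weight at least two. This includes a logical $X$. The encoding failure rate $\pe$ is the probability of failure given acceptance, and the encoding pseudo-threshold is the smallest $p>0$ with $\pe(p)=p$.

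\begin{theorem}\label{thm:enc}
\leavevmode
\begin{enumerate}
\item[(a)] After at most one fault, an accepted output of $\E{24}$ or $\E{27}$ has an error of weight at most one. For $\E{15}$, the error has weight at most one or equals $X_7Z_w$ with $w\ne4$. Thus $\pe=O(p^2)$ for all three encoders.
\item[(b)] For $\E{24}$, $\pe=\frac{268}{75}p^2+O(p^3)$. For $0<p\le0.05$, with $t=0.069p$ and $\omega=52t$,
\begin{align}
\pe\le{}&21(4t+660t^2)^2+468t^2+7\omega^4\nonumber\\
&+(60t+864t^2)(3\omega^2+4\omega^4+\omega^6).\label{eq:bound}
\end{align}
In particular, its pseudo-threshold exceeds $5\%$.
\item[(c)] For $\E{27}$, $\pe=\frac{112}{75}p^2+O(p^3)$.
\item[(d)] Consider any fixed circuit of $\ket{0}$ and $\ket{+}$ preparations, CNOT gates, and $X$ and $Z$ measurements, followed by a Pauli correction. Suppose that without faults it always accepts and outputs $\zL$. Suppose also that acceptance and the $X$ part of the correction depend only on $Z$-basis outcomes. Then $\pe\ge\frac{112}{75}p^2-O(p^3)$.
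\end{enumerate}
\end{theorem}

Part (a) is proved in App.~\ref{app:ft}, parts (b) and (c) in App.~\ref{app:rates}, and part (d) in App.~\ref{app:lower}. Part (d) allows any number of ancillas and any connectivity. It covers the Flag-Bridge encoder and Goto's encoder.

Table~\ref{tab:rates} compares Eq.~\eqref{eq:bound} with the simulated rates of Ref.~\cite{RNW}. The two encoders use the same number of qubits and CNOT gates, and our upper bound lies below the reported rate at each point. The acceptance rate of $\E{24}$ is $1-\frac{392}{15}p+O(p^2)$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
$p$ & 0.013 & 0.024 & 0.045\\
\hline\hline
Flag-Bridge, simulated in~\cite{RNW} & 0.005 & 0.017 & 0.055\\
$\E{24}$, upper bound & 0.0012 & 0.0055 & 0.033\\
\hline
\end{tabular}
\caption{Encoding failure rates of two 24-gate encoders. The first row uses the strictest post-selection of Ref.~\cite{RNW}. The second is Eq.~\eqref{eq:bound}, rounded up.}
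\label{tab:rates}
\end{table}

\subsection{Encoding + error correction}

\begin{theorem}\label{thm:ec}
The cycle of Sec.~\ref{sec:cycle} satisfies conditions \textup{(i)} and \textup{(ii)} for every logical state, without post-selection. When nothing is detected, it uses $23$ nearest-neighbor two-qubit gates in $13$ layers and one layer of four measurements. It never uses more than $49$ two-qubit gates. Without faults, it also maps every output listed in Theorem~\ref{thm:enc}\textup{(a)} to $\zL$.
\end{theorem}

The proof is in Apps.~\ref{app:ideal} and~\ref{app:ft}. Encoding with $\E{15}$ and running one full cycle takes 38 gates when no fault occurs. The corresponding counts in Ref.~\cite{RNW} are 72 for the \emph{bare} Flag-Bridge protocol and 48 for the \emph{hybrid} one.

The guarantee extends to many cycles. Regard an accepted encoding and $T$ subsequent cycles as consecutive stages, and suppose that any two adjacent stages contain at most one fault in total. By induction, each faulty cycle receives an error-free input, and the error left by any faulty stage is removed by the next cycle. The final error then has weight at most one. A union bound gives a logical error probability of $O(Tp^2)$.

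The count 23 is also minimal for circuits of the form in Sec.~\ref{sec:labels}. On the citadel layout, any such circuit that has one flag and detects every single-qubit error needs at least 23 two-qubit gates, however the data are placed (App.~\ref{app:lower}).

\section{Conclusion and Outlook}\label{sec:conclusion}

We have reduced the cost of the Steane code on the citadel layout from 24 to 15 gates for encoding, and from 48 to 23 gates for a cycle that detects no error. With the original budget of 24 encoding gates, the encoding pseudo-threshold rises above 5\%. With 27 gates, the leading failure coefficient meets a lower bound that holds for any connectivity.

These results have several limitations. As in Ref.~\cite{Bhatnagar}, the first round measures only three independent stabilizers. It misses some weight-2 input errors, so the cycle does not return every input to the code space, a further property used in proofs for concatenated codes~\cite{AGP}. The 28-gate cycle of Ref.~\cite{Poor} obtains the full syndrome and has a shorter worst case. We have not determined the pseudo-threshold of our cycle, which also depends on the noise of its single-qubit gates. Nor have we compared it with morphing circuits~\cite{GJ,Shaw}, which change the code during a cycle and are decoded over many rounds.

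It remains open whether fewer than 23 gates suffice with other layouts or mid-round resets. It would also be useful to know whether phase gates can replace flag couplings in larger color codes.

\appendix

\section{Fault-free action of the first round}\label{app:ideal}

By Table~\ref{tab:round}, the couplings apply the following operators to qubits $1,\dots,7$:
\begin{equation}
\begin{gathered}
Z^{[3]}X^{[1]},\quad Z^{[6]}X^{[2]},\quad Z^{[6]}Y^{[3]},\quad X^{[5]}Y^{[1]},\\
Z^{[2]}X^{[5]},\quad Y^{[7]}X^{[1]},\quad X^{[7]}Z^{[4]}.
\end{gathered}
\end{equation}
Substitute $Y=-iZX$ and move each $Z$ to the left. The product becomes $\phi(g)\prod_vZ_v^{[\pi v]}X_v^{[v]}$, where
\begin{align}
(\pi1,\dots,\pi7)&=(3,6,5,1,2,7,4),\\
\phi(g)&=(-i)^{[1]+[3]+[7]}(-1)^{[1][5]+[4][7]}.
\end{align}
The identity $(-1)^{[u][w]}=i^{[u]+[w]-[u\oplus w]}$ gives $\phi(g)=i^{[5]-2[3]}$. The six phase gates contribute $i^{[1]+[4]-[3]+[2]+[6]+[7]}$. The total exponent of $i$ is $\sum_{u=1}^7[u]-4[3]$. It vanishes modulo 4, because $\sum_u[u]$ is $0$ or $4$.

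The map $\pi$ is linear, so $P(g)=Z(\pi^{T}g)X(g)$ is a stabilizer. Up to sign, the values $g=1,2,4$ give
\begin{equation}\label{eq:K}
\begin{aligned}
K_1&=Y_1Y_3Z_4X_5Z_6X_7,\\
K_2&=Z_1Y_2X_3Z_5Y_6X_7,\\
K_4&=Z_2Z_3X_4X_5Y_6Y_7.
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:out}, a code state with an error of syndrome $(x,z)$ is unchanged by the first round, and gives
\begin{equation}\label{eq:sigma}
f=0,\qquad\sigma=\pi x\oplus z .
\end{equation}
For $v\ne0$ we have $\pi v\notin\{0,v\}$. Hence every single-qubit error gives $\sigma\neq0$.

\section{Verifying fault tolerance}\label{app:ft}

\subsection{Propagation rules}

The circuits are Clifford circuits, so the effects of the factors of a Pauli fault multiply. For the circuits of Sec.~\ref{sec:labels} there are three kinds of factor.
\begin{enumerate}
\item A $Z$ on an ancilla of label $u$ multiplies the terms of Eq.~\eqref{eq:state} by $(-1)^{[u]}$. It shifts $\sigma$ by $u$, and it neither reaches the data nor flips the flag.
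\item A data error stays on its qubit. At each later coupling whose Pauli operator anticommutes with it, it creates a $Z$ on the control.
\item An $X$ on an ancilla is copied from control to target by each later CNOT. At a coupling $W{:}P_v$, an $X$ on $W$ creates $P_v$. At a phase gate it creates a $Z$ on the same ancilla.
\end{enumerate}

The last two columns of Tables~\ref{tab:E15} and~\ref{tab:round} follow from rule 3, working upward from the last row. To obtain an entry, look at the next gate on the same ancilla. If it is a coupling, multiply that row's entry by $P_v$. If the ancilla is the target of a CNOT, copy the target entry. If it is the control, multiply the two entries, with $\F^2=I$. If there is no next gate, the entry is $\F$ for the flag and $I$ otherwise.

In Table~\ref{tab:round}, stabilizers are used only four times: $K_1$ in row 11 and in the control entry of row 8, $K_2$ in the target entry of row 8, and $K_2K_4$ in row 3.

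The tables account for every single fault. After a CNOT between ancillas, the flag flip and data error are given by $I$, one of the two entries, or their product. After a coupling to $v$, they are given by $I$ or the entry, times an arbitrary Pauli operator on $v$. Any $Z$ factors on the ancillas shift $\sigma$ by an element of the span of the labels in that row.

A fault on one ancilla between gates is equivalent to a fault after its previous two-qubit gate. Before its first two-qubit gate, an $X$ on a $\ket{+}$ ancilla gives no flag and no data error. An $X$ on the $\ket{0}$ ancilla gives the target entry of its first CNOT. A fault on one data qubit has weight one, and a measurement fault creates no data error.

\subsection{Proof of Theorem~\ref{thm:ec}: conditions (i) and (ii)}

Take an error-free input and one fault. If the first round is fault-free, the second is not run. We may therefore assume that the fault lies in the first round and that the second round, if run, returns the true syndrome. In Table~\ref{tab:round}, the products of the two entries in the CNOT rows are
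\begin{equation}\label{eq:products}
\begin{array}{rl@{\quad}rl@{\quad}rl}
4:&X_1, & 6:&X_2, & 8:&Z_7,\\
10:&\F Z_3X_4Y_5, & 12:&\F Y_1X_3Z_4, & 14:&\F Z_3Y_5,\\
15:&\F Z_1X_2X_3, & 19:&\F Z_2, & 22:&Z_5.
\end{array}
\end{equation}
Below, $Q_v$ denotes any element of $\{I,X_v,Y_v,Z_v\}$.

\emph{Case 1: $f=1$.} Couplings 9 and 16 give $Q_3$, coupling 7 gives $Q_1X_3$, and couplings 5 and 11 give $Y_1X_3Q_4$. The CNOT rows and Eq.~\eqref{eq:products} add only $Z_2$, $Z_1X_2X_3$, $Z_3Y_5$ and $Z_3X_4Y_5$. These are the 14 errors under $f=1$ in Table~\ref{tab:lut}. Their syndromes are distinct, so the recovery is exact.

\emph{Case 2: $f=0$ and the error has weight at least two.} Outside rows 10, 12, 13, 15, 18 and 20, every unflagged entry or product has weight at most one. In a coupling row it is supported on the coupled qubit, so an extra $Q_v$ does not raise its weight above one. In the six remaining rows, a fault in this case has an $X$ factor on $D$ and on no other ancilla.

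Gate 22 copies this $X$ to $A$. The final phase gates turn $X_AX_D$ into $Y_AY_D$, which shifts $\sigma$ by $2\oplus7=5$. If the fault precedes gate 13, that gate creates $X_6$. This anticommutes with the $Y_6$ of gate 20 and shifts $\sigma$ by a further $7$. A data error after gate 13 can cause the same shift. Including the $Z$ factors on the ancillas, we obtain
\begin{equation}\label{eq:hooks}
\begin{array}{c|l|l}
\text{Gate}&\text{Data error}&\text{Possible }\sigma\\ \hline
10,12&Z_5Z_6X_7&2\oplus\{0,1,4,5\}\\
13&Z_5Q_6X_7&5\oplus\{0,1,6,7\}\\
15&Z_5Y_6X_7&5\oplus\{0,1,6,7\}\\
18&Z_5Y_6Q_7&5\oplus\{0,7\}\\
20&Z_5Q_6&5\oplus\{0,7\}
\end{array}
\end{equation}
None of these sets contains $0$, so the second round is run. Apart from $Z_5$, which has weight one, the errors in Eq.~\eqref{eq:hooks} are the nine under $f=0$ in Table~\ref{tab:lut}. Their syndromes are distinct. The error $Z_5Z_6$ arises only at gate 20, where $\sigma\in\{2,5\}$ and hence $m_C=0$. The recovery is again exact.

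\emph{Case 3: $f=0$ and the error has weight at most one.} If $\sigma=0$, the cycle ends and (ii) holds. Otherwise the default recovery $X_xZ_z$ is exact, and we must check that the LUT does not override it. Eight of the nine syndromes under $f=0$ have $x$ and $z$ nonzero and distinct, which no error of weight at most one has. The ninth is the syndrome of $Z_3$.

No unflagged entry or product involves qubit 3, and both couplings to qubit 3 have flagged entries. So an unflagged $Z_3$ must be a direct error on that qubit, possibly with a $Z$ on $B$ after gate 9 or 16. Before gate 9 it gives $\sigma=3$, and later it gives $\sigma\in\{0,3,6\}$. Both $\sigma=3=2\oplus6\oplus7$ and $\sigma=6$ have $m_C=1$, so the starred entry is not used. This proves (ii).

For (i), an error-free input is unchanged. A weight-one input error triggers the second round by Eq.~\eqref{eq:sigma}, with $\sigma=3$ for $Z_3$. It is then corrected as in Case 3. The gate counts follow from Table~\ref{tab:round} and $23+26=49$.

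\subsection{Proof of Theorem~\ref{thm:enc}(a) and correction readiness}

\emph{The encoder $\E{15}$.} Here a shift of $\sigma$ by $u$ causes the output error $Z_u$. In Table~\ref{tab:E15}, the products in rows 1, 3 and 5 are stabilizers. The only nontrivial unflagged entry or product is $X_7$, in rows 7, 11, 12 and 13. The nonzero labels spanned in these rows are $\{1,2,3\}$, $\{3,5,6\}$, $\{1,2,3\}$ and $\{1,6,7\}$. Such a fault therefore gives $X_7Z_w$ with $w\ne4$.

The coupling to $v$ has label $v$, so an unflagged fault there gives an error on $v$ alone. Every other accepted fault gives a single-qubit data error or a $Z$-type error, which has weight at most one on $\zL$.

\emph{The encoders $\E{24}$ and $\E{27}$.} If the last run of $V$ is fault-free, an accepted output has no $X$ error. Otherwise the fault lies in that run. An $X$ component on the ancillas alone changes the outcome, because the CNOT gates among the ancillas act invertibly. Each data qubit takes part in exactly one gate of $V$, and an $X$ before that gate also changes the outcome.

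So the only accepted faults with an $X$ component put $X$ or $Y$ on a data qubit $v$ after its gate, possibly with a $Z$ on the target of that gate. After one of the first four gates in Eq.~\eqref{eq:V}, this $Z$ acts as $Z_v$. After one of the last three, it acts as a phase. The output error is thus supported on $v$. All other accepted errors are $Z$-type.

\emph{Readiness.} Condition (i) covers errors of weight one. For $X_7Z_w$ with $w\ne4$, Eq.~\eqref{eq:sigma} gives $\sigma=4\oplus w\ne0$, and the second round returns $(7,w)$. The recovery is $X_7Z_w$ unless $w=3$. In that case it leaves the logical operator $Z_3Z_5Z_6$, which fixes $\zL$. This completes the proof of Theorem~\ref{thm:ec}.

\section{Encoding failure rate analysis}\label{app:rates}

\subsection{Fault classes}

Only the $X$ components of faults affect acceptance and failure. Let $e_v$ be the change in the outcomes of $V$ caused by an input error $X_v$. By Eq.~\eqref{eq:checks}, in the order $ABCD$,
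\begin{equation}
\begin{gathered}
e_1=1101,\quad e_2=0110,\quad e_3=0100,\quad e_4=1010,\\
e_5=1000,\quad e_6=0011,\quad e_7=0001 .
\end{gathered}
\end{equation}
Set $h_1=e_4\oplus e_5$ and $h_2=e_5\oplus e_7$.

Flipped preparations of $A,B,C,D$ change the outcome by $e_4,e_1,e_2,e_6$. Flipped measurements change it by $e_5,e_3,h_1,e_7$. Flips after the five gates between ancillas change it as follows:
\begin{equation}
\begin{array}{c|ccc}
\text{Gate}&\text{Control}&\text{Target}&\text{Both}\\ \hline
A\to D&h_2&e_6&e_4\\
B\to A&e_3&h_2&e_1\\
C\to B&h_1&e_3&e_2\\
D\to C&e_7&h_1&e_6\\
A\to D&e_5&e_7&h_2
\end{array}
\end{equation}
Give each CNOT flip pattern weight 4 and each preparation or measurement flip weight 10. These are their probabilities in units of $p/15$. The flips just listed have total weight
\begin{equation}
a_v=\begin{cases}18,&v=3,6,7,\\14,&v=1,2,4,5,\end{cases}
\end{equation}
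for $e_v$, weight 18 for $h_1$, and weight 12 for $h_2$.

For $\E{24}$, compute the correction from the second outcome. Describe a flip by $(\delta,\epsilon)$, where $\delta$ is the difference of the two outcomes and $\epsilon$ is the value of the checks \eqref{eq:checks} on the corrected output. Both are additive. A run is accepted when $\delta=0$, and fails when $\epsilon\notin\{0,e_1,\dots,e_7\}$.

An ancilla flip with outcome change $c$ gives $(c,0)$ in the first run and $(c,c)$ in the second. After the gate on data qubit $v$, flips on the control, the target and both give $(e_v,0)$, $(e_v,0)$, $(0,0)$ in the first run. In the second run they give $(0,e_v)$, $(e_v,e_v)$, $(e_v,0)$. Flips of the initial $\ket{+}$ states have no effect. The nontrivial classes are therefore
\begin{equation}\label{eq:classes}
\begin{array}{c|c|c}
\text{Class}&(\delta,\epsilon)&\text{Weight}\\ \hline
\alpha_v&(e_v,0)&a_v+12\le30\\
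\beta_v&(e_v,e_v)&a_v+4\le22\\
\gamma_v&(0,e_v)&4\\
\lambda_1,\lambda_2&(h_i,0)&18,\ 12\\
\mu_1,\mu_2&(h_i,h_i)&18,\ 12
\end{array}
\end{equation}
The weights with $\delta\ne0$ sum to 392, which gives the stated acceptance rate. The only accepted pairs that fail are $\gamma_v\gamma_w$ with $v\ne w$, and $\lambda_i\mu_i$. The leading coefficient of $\pe$ is thus $(21\cdot4^2+18^2+12^2)/15^2=268/75$.

\subsection{Bound at finite noise}

The three flip patterns of a CNOT are exclusive, each with probability $4p/15$. Applying them independently with probability $q<1/2$ gives the same distribution when $q(1-q)=4p/15$. Call $P/(1-P)$ the \emph{odds} of an event of probability $P$.

For $p\le0.05$ we have $q<0.0136$. Each CNOT flip then has odds $(4p/15)/(1-q)^2\le4t$, and each preparation or measurement flip has odds $2p/(3-2p)\le10t$. The sum modulo 2 of independent bits with odds $o$ and $o'$ has odds $(o+o')/(1+oo')\le o+o'$. Let each symbol in Eq.~\eqref{eq:classes} now denote the parity of its flips. These bits are independent, and each has odds at most $t$ times its weight.

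Put $s_v=\alpha_v\oplus\beta_v$ and $r_i=\lambda_i\oplus\mu_i$. The odds of $s_v$, $r_1$ and $r_2$ are at most $\omega=52t$, $36t$ and $24t$. Acceptance means
\begin{equation}\label{eq:accept}
\bigoplus_vs_ve_v=r_1h_1\oplus r_2h_2 .
\end{equation}
Let $N$ be the event $s=0$, $r=0$. It implies acceptance, so
\begin{equation}\label{eq:split}
\pe\le\Pr(\text{fail}\mid N)+\frac{\Pr(\text{accept},\ \text{not }N)}{\Pr(N)}.
\end{equation}

Given $N$, the bits $\beta_v\oplus\gamma_v$ remain independent, and each equals 1 with probability at most $4t+30\cdot22\,t^2$. The bits $\mu_1$ and $\mu_2$ equal 1 with conditional probabilities at most $(18t)^2$ and $(12t)^2$. Failure requires some $\mu_i=1$, or $\beta_v\oplus\gamma_v=1$ for two values of $v$. The first term of Eq.~\eqref{eq:split} is therefore at most $21(4t+660t^2)^2+468t^2$.

The second term is a sum over the nonzero solutions $(s,r)$ of Eq.~\eqref{eq:accept}. Each contributes the product of the odds of its nonzero bits. For $r=0$, the solutions are the seven weight-4 supports of the $X(g)$, which contribute at most $7\omega^4$.

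For each $r\ne0$, the solutions form the stabilizer coset of $X_4X_5$, $X_5X_7$ or $X_4X_7$. Two of the seven supports contain a given pair of qubits, four meet it once, and one misses it. Each coset thus has three words of weight 2, four of weight 4 and one of weight 6. The three cosets contribute at most $(36t+24t+864t^2)(3\omega^2+4\omega^4+\omega^6)$. This proves Eq.~\eqref{eq:bound}.

At $p=0.05$, the four terms of Eq.~\eqref{eq:bound} are below $0.0099$, $0.0056$, $0.0073$ and $0.0219$, so their sum is below $0.045$. The bound divided by $p$ increases with $p$. Hence $\pe<0.9p$ throughout $0<p\le0.05$, which completes Theorem~\ref{thm:enc}(b).

\subsection{The 27-gate encoder}

Consider an accepted run of $\E{27}$ with two faults. If both lie in $\E{15}$, the fault-free $V$ certifies that there is no $X$ error. If one lies in each part, the first leaves an $X$ error of weight at most one. The second must then have $\delta\in\{0,e_1,\dots,e_7\}$, and the run does not fail by Eq.~\eqref{eq:classes}.

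If both lie in $V$, they have the same $\delta$. For $\delta=e_v$ their total $\epsilon$ is $0$ or $e_v$, and for $\delta=h_i$ it is $0$. Only the pairs $\gamma_v\gamma_w$ remain. They contribute $21(4p/15)^2=\frac{112}{75}p^2$, which proves Theorem~\ref{thm:enc}(c).

\section{Lower bounds}\label{app:lower}

\emph{Proof of Theorem~\ref{thm:enc}(d).} Every data qubit $v$ is entangled in $\zL$. It therefore has a last CNOT, after which it is neither measured nor reset. Consider the four faults of that gate with $X$ or $Y$ on $v$ and $I$ or $Z$ on the other qubit. They have total probability $4p/15$. Their $Z$ components remain $Z$-type under CNOT gates, so these faults change no $Z$-basis outcome. They are accepted and add exactly $X_v$ to the $X$ part of the output error.

If two data qubits share their last CNOT, an $XX$ fault there is likewise accepted, and $\pe=\Omega(p)$. Otherwise the seven last gates are distinct. For each of the 21 pairs, such faults occur at both gates and nowhere else with probability $(4p/15)^2[1-O(p)]$. These events are disjoint, accepted and failing. Conditioning on acceptance cannot lower their probability, and the bound follows.

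\emph{Gate count of the first round.} Consider a circuit of the form in Sec.~\ref{sec:labels} with one flag. Place the data on any seven of the eight sites adjacent to the ancilla square. Suppose that all outcomes are $0$ on every code state and that every single-qubit input error is detected.

By Eq.~\eqref{eq:out}, each $P(g)$ is a stabilizer. For each qubit $v$, the linear map from $g$ to the Pauli operator of $P(g)$ on $v$ must be onto, since otherwise some error on $v$ would commute with every $P(g)$. Each qubit therefore needs two couplings with distinct nonzero labels, which gives at least 14 couplings. Moreover, $P(g)$ acts on $v$ for exactly six values of $g$. The weights of the seven operators with $g\neq0$ sum to 42, so each has weight 6.

Three ancillas are adjacent to two data qubits each, and the fourth is adjacent to one. Suppose that an ancilla with two data neighbors took at most two nonzero labels. Some $g\ne0$ would be orthogonal to both, and $P(g)$ would have weight at most 5, a contradiction. The ancillas thus take at least $3,3,3,2$ distinct nonzero labels, which requires seven label changes. One more change leaves the initial label $0$, and another reaches the final label $0$. Each CNOT changes at most one label, so there are at least $14+9=23$ two-qubit gates.

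\end{document}
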